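\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title{A short construction of completely independent\\ spanning trees in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Spanning trees of a graph are completely independent if no two share an edge and, for any two vertices, the paths joining them in the different trees are internally disjoint. Randall Shaw \cite{shaw} proved that the hypercube \(Q_n\) has \((\frac1{12}+o(1))n\) such trees, each of diameter \((2+o(1))n\), and extended this to Cartesian powers. We give a short, self-contained proof of these results, in which all the trees are read off from one labelling of the vertices. For \(n\geq5\) it gives more than \(n/8\) trees in \(Q_n\), each of diameter at most \(2n+4\). Separately, we combine the same idea with a theorem of \"Osterg\aa rd to obtain the optimal constant \(\frac12\).
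\end{abstract}

\section{Introduction}

A family of spanning trees of a graph is \emph{completely independent} if no edge lies in two of the trees and, for all vertices \(u\) and \(v\), the paths from \(u\) to \(v\) in different trees share only their ends. In a network, such a family supplies disjoint routes between every pair of nodes at once.

The \emph{Cartesian product} \(G_1\times\dots\times G_n\) has as its vertices the tuples \((u_1,\dots,u_n)\) with \(u_i\in G_i\), and an edge moves a single coordinate \(u_i\) along an edge of \(G_i\). We write \(H^n\) for the product of \(n\) copies of \(H\), so that the \emph{hypercube} is \(Q_n=K_2^n\). Throughout, \(H\) is a finite connected graph with at least two vertices, and \(r\) is its radius. Distances in a product add over the coordinates, so \(H^n\) has radius \(nr\). As a tree of diameter \(D\) has radius \(\lceil D/2\rceil\), no spanning tree of \(H^n\) has diameter less than \(2nr-1\).

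Pai and Chang \cite{paichang} found two completely independent spanning trees in \(Q_n\) for \(n\geq4\), and Barabde, Mane and Kandekar \cite{bmk} found three for \(n\geq7\). Randall Shaw \cite{shaw} showed that there are linearly many. More precisely, \(H^n\) has \((\frac1{12}+o(1))n\) completely independent spanning trees of diameter \((2+o(1))nr\). Our aim is to give a simple proof of this theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
For \(n\geq5\), the graph \(H^n\) has more than \(n/8\) completely independent spanning trees, each of diameter at most \(2nr+8\). In \(Q_n\), the diameters can be taken to be at most \(2n+4\).
\end{theorem}

This contains Theorems 1.1, 1.2 and 1.3 of \cite{shaw}. The whole proof consists of Lemma \ref{lem:trees} and Section \ref{sec:main}, and it uses no outside results.

Since \(Q_n\) has \(n2^{n-1}\) edges, it has room for at most \((\frac12+o(1))n\) trees. Randall Shaw \cite[Questions 7.1 and 7.2]{shaw} asked for the best constant, and whether the maximum number of trees divided by \(n\) converges, with or without the restriction on diameter. A variant of our construction settles these questions. It relies on a theorem of \"Osterg\aa rd \cite{ostergard}, and plays no part in the proof of Theorem \ref{thm:main}.

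\begin{theorem}\label{thm:half}
For fixed \(H\), the graph \(H^n\) has \((\frac12-o(1))n\) completely independent spanning trees, each of diameter \(2nr+O(\sqrt n\log n)\).
\end{theorem}

Several of our ingredients are known. Lemma \ref{lem:trees} is a version of the easy direction of Hasunuma's characterisation of complete independence \cite{hasunuma}, which Araki \cite{araki} recast in terms of vertex partitions. Claim \ref{clm:hamming} is the `standard row' of \cite{shaw}: the Hamming code with repeated coordinates, the ordering of the labels and the \(2\)-colouring of \(H\) all come from that paper. What we add is the labelling \eqref{eq:L}, which replaces the rest of the construction there. Its pattern, of columns in one layer and rows in the next, is familiar from clique minors in the double grid (see Chandran, Kostochka and Raju \cite{ckr}) and from the dual-cube of Li and Peng \cite{lipeng}.

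Griggs \cite{griggs} used covering codes for the related problem of finding a single small connected dominating set in \(Q_n\). The wider literature on independent spanning trees is surveyed by Cheng, Wang and Fan \cite{survey}.

\section{Overview}

We first reduce the problem to one about labellings, and then describe the idea of the construction.

Call a labelling \(\ell:V(G)\to F\) \emph{good} if each vertex \(v\) can choose, for each \(\alpha\in F\setminus\{\ell(v)\}\), an edge from \(v\) to a vertex of label \(\alpha\), in such a way that no edge is chosen by both of its ends. The \emph{class} of \(\alpha\) is the subgraph induced by the vertices of label \(\alpha\).

\begin{lemma}\label{lem:trees}
Suppose \(G\) has a good labelling by \(F\) in which every class is connected and has radius at most \(R\). Then \(G\) has \(|F|\) completely independent spanning trees, each of diameter at most \(2R+2\).
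\end{lemma}
\begin{proof}
For each \(\alpha\in F\), take a breadth-first spanning tree of the class of \(\alpha\), rooted at a centre of that class. Attach every other vertex of \(G\) as a leaf, by the edge it chose for \(\alpha\). This gives a spanning tree \(T_\alpha\) of radius at most \(R+1\).

Every internal vertex of a path in \(T_\alpha\) has label \(\alpha\), so paths with the same ends in different trees meet only at those ends. An edge with both ends labelled \(\alpha\) can lie only in \(T_\alpha\). An edge with ends labelled \(\alpha\neq\beta\) can lie only in \(T_\alpha\) or \(T_\beta\), and to lie in both it would have to be chosen by both of its ends.
\end{proof}

Good labellings are easily obtained from Hamming codes, but their classes are disconnected. In \cite{shaw}, the pieces of a class are joined in `junction rows', where one tree borrows vertices from the other classes and the other trees are rerouted around them. Most of the work lies in building these junctions, and in arranging them so that the diameter stays small.

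We instead make the classes connected from the start. Take two graphs \(A\) and \(B\) with good labellings, and view \(A\times B\times K_2\) as two layers. Label the first layer by the \(A\)-coordinate, and the second by the \(B\)-coordinate. This labelling is still good. Each class now consists of whole columns \(\{u\}\times B\) in the first layer and whole rows \(A\times\{v\}\) in the second. Every column crosses every row, and at the crossing there is an edge between the layers, so the class is connected.

\section{Linearly many spanning trees in \(H^n\)}\label{sec:main}

We prove Theorem \ref{thm:main} in an explicit form.

\begin{theorem}\label{thm:explicit}
Let \(k\geq1\) and \(n\geq4\cdot2^k-3\). Then \(H^n\) has \(2^k\) completely independent spanning trees, each of diameter at most \(2nr+8\), and at most \(2n+4\) if \(H=K_2\).
\end{theorem}

Given \(n\geq5\), the largest admissible \(k\) satisfies \(n<8\cdot2^k-3\), so Theorem \ref{thm:main} follows. For comparison, the explicit statements in \cite[Theorems 5.1 and 6.2]{shaw} require \(n\geq6\cdot2^k+k+4\), and have larger diameter bounds for every \(k\).

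Let \(F=\mathbb F_2^k\). Fix a vertex \(z\) of \(H\) within distance \(r\) of every vertex, and write \(\mathbf z=(z,\dots,z)\) in any power of \(H\).

\subsection{The labelling}

Let \(c:V(H)\to\mathbb F_2\) be a proper \(2\)-colouring of a spanning tree of \(H\). Then every vertex of \(H\) has a neighbour of the other colour.

\begin{claim}\label{clm:hamming}
If \(m\geq2(2^k-1)\), then \(H^m\) has a good labelling by \(F\).
\end{claim}
\begin{proof}
Index \(2(2^k-1)\) of the coordinates by the pairs \((i,\gamma)\) with \(i\in\{1,2\}\) and \(\gamma\in F\setminus\{0\}\), and set
\[\ell(u)=\sum_{(i,\gamma)}c(u_{(i,\gamma)})\,\gamma.\]
Fix a linear order on \(F\). Given \(\alpha\neq\ell(u)\), put \(\gamma=\alpha+\ell(u)\). Let \(u\) choose an edge that changes the colour of coordinate \((1,\gamma)\) if \(\ell(u)<\alpha\), and of coordinate \((2,\gamma)\) otherwise. In both cases the other end has label \(\alpha\). An edge in a coordinate \((1,\gamma)\) can be chosen only by the end with the smaller label, and an edge in a coordinate \((2,\gamma)\) only by the end with the larger label.
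\end{proof}

As \(n-1\geq4(2^k-1)\), we can write \(H^n=A\times B\times H\), where \(A\) and \(B\) are powers of \(H\) with good labellings \(\ell_A\) and \(\ell_B\) by \(F\). Define
\begin{equation}\label{eq:L}
L(u,v,t)=\begin{cases}\ell_A(u)&\text{if }t=z,\\ \ell_B(v)&\text{if }t\neq z.\end{cases}
\end{equation}
The sets \(A\times\{v\}\times\{z\}\), together with the sets \(\{u\}\times B\times\{t\}\) for \(t\neq z\), partition the vertices of \(H^n\). On each of them \(L\) is a copy of \(\ell_A\) or \(\ell_B\). Letting every vertex choose its edges within its own part, we see that \(L\) is good.

\subsection{The classes}

\begin{claim}\label{clm:radius}
Every class of \(L\) is connected and has radius at most \(nr+3\). If \(H=K_2\), the radius is at most \(n+1\).
\end{claim}
\begin{proof}
Fix \(\alpha\in F\). Since \(\ell_A\) and \(\ell_B\) are good, there are vertices \(a\in A\) and \(b\in B\) of label \(\alpha\), each equal or adjacent to \(\mathbf z\). Let \(y\) be a neighbour of \(z\) in \(H\). From any vertex \((u,v,t)\) of label \(\alpha\), we walk to \((a,b,z)\) as follows, where each arrow stands for a shortest path in one of the three factors:
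\begin{align*}
&(u,v,t)\to(a,v,t)\to(a,v,z)\to(a,b,z)&&\text{if }t\neq z,\\
&(u,v,z)\to(u,b,z)\to(u,b,y)\to(a,b,y)\to(a,b,z)&&\text{if }t=z.
\end{align*}
The first two entries move only while \(L\) ignores them, and the third moves only while the first two both have label \(\alpha\). So the walk stays in the class of \(\alpha\). Its length is at most
\[d_A(u,a)+d_B(v,b)+\max(r,2)\leq(n-1)r+2+(r+1)=nr+3.\]
If \(H=K_2\), then \(d_A(u,a)+d_B(v,b)\leq n-1\), and the length is at most \(n+1\).
\end{proof}

Applying Lemma \ref{lem:trees} to \(L\) proves Theorem \ref{thm:explicit}, and with it Theorem \ref{thm:main}.

\section{Improving the constant}

We now prove Theorem \ref{thm:half}. Implied constants in this section may depend on \(H\).

The construction above loses a factor of up to two by rounding to a power of two, and another factor of two because \(L\) always ignores about half of the coordinates. We avoid the first loss by using a better code, and the second by ignoring only a small block of coordinates at a time.

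\subsection{The labelling}

A set of vertices is \emph{dominating} if every vertex outside it has a neighbour in it.

\begin{theorem}[\"Osterg\aa rd \cite{ostergard}]\label{thm:ost}
As \(d\to\infty\), the largest number of parts in a partition of \(V(Q_d)\) into dominating sets is \((1+o(1))d\).
\end{theorem}

\begin{claim}\label{clm:domatic}
If \(V(Q_d)\) can be partitioned into at least \(q\) dominating sets, and \(m\geq2d\), then \(H^m\) has a good labelling by \(\mathbb Z_q\) which depends only on \(2d\) prescribed coordinates.
\end{claim}
\begin{proof}
Merge parts until there are exactly \(q\), index them by \(\mathbb Z_q\), and fix a linear order on \(\mathbb Z_q\). Index the prescribed coordinates by \(\{1,2\}\times\{1,\dots,d\}\). Let \(\ell(u)\) be the index of the part containing the binary word whose \(j\)th bit is \(c(u_{(1,j)})+c(u_{(2,j)})\). Any label \(\alpha\neq\ell(u)\) can be reached by flipping some bit \(j\). Let \(u\) choose an edge that does this in coordinate \((1,j)\) if \(\ell(u)<\alpha\), and in coordinate \((2,j)\) otherwise. As in Claim \ref{clm:hamming}, no edge is chosen by both ends.
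\end{proof}

Let \(n\) be large, let \(S=H^h\) be the smallest power of \(H\) with at least \(\sqrt n\) vertices, and let \(K=H^{2h}\). Then \(h=O(\log n)\), \(|S|=\Theta(\sqrt n)\) and \(|K|\geq n\). Write
\[H^n=X\times K\times K\times S,\qquad X=H^{n-5h},\]
and partition the coordinates of \(X\) into blocks \(I_s\) of size \(O(\sqrt n)\), one for each \(s\in S\). Each block misses \(n-O(\sqrt n)\) coordinates of \(X\). So by Theorem \ref{thm:ost} and Claim \ref{clm:domatic}, there is some \(q=(\frac12-o(1))n\) such that, for every \(s\), the graph \(X\) has a good labelling \(\ell_s\) by \(\mathbb Z_q\) which ignores the block \(I_s\).

Fix a surjection \(g:V(K)\to\mathbb Z_q\), and for each \(\beta\in\mathbb Z_q\) a vertex \(w(\beta)\in g^{-1}(\beta)\). Fix also a spanning tree \(T\) of \(S\) with root \(s_0\), and let \(\pi(s)\in\{0,1\}\) be the parity of \(d_T(s,s_0)\). Define
\[L'(x,a_0,a_1,s)=\ell_s(x)+g(a_{\pi(s)}).\]
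On each copy of \(X\), this is a good labelling plus a constant. Hence \(L'\) is good.

\subsection{The classes}

\begin{claim}
Every class of \(L'\) is connected and has radius at most \(nr+O(\sqrt n\log n)\).
\end{claim}
\begin{proof}
From a vertex \((x,a_0,a_1,s)\) of label \(\alpha\), we can make either of the following moves without leaving its class.
\begin{enumerate}
\item Move every coordinate in \(I_s\) to \(z\). This takes at most \(|I_s|r\) steps.
\item For a neighbour \(s'\) of \(s\) in \(T\), move \(a_{\pi(s')}\), which \(L'\) currently ignores, to \(w(\alpha-\ell_{s'}(x))\). Then move \(s\) to \(s'\). This takes \(O(\log n)\) steps.
\end{enumerate}
Take a walk in \(T\) from \(s\) to \(s_0\), of length at most \(3|S|\), which visits every vertex. Follow it using the second move, making the first move at the start and whenever a new vertex of \(T\) is reached. We finish at \(s_0\) with \(x=\mathbf z\). The value of \(\ell_{s_0}(x)\) does not change after the final arrival at \(s_0\), so we also have \(a_0=w(\alpha-\ell_{s_0}(\mathbf z))\). Lastly, move \(a_1\), which is now ignored, to \(\mathbf z\). The vertex we have reached depends only on \(\alpha\), and we have taken at most \(nr+O(|S|\log n)\) steps.
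\end{proof}

Theorem \ref{thm:half} now follows from Lemma \ref{lem:trees}.

\section{Further questions}

For the hypercube, Theorem \ref{thm:main} gives diameters within an additive constant of the minimum, while Theorem \ref{thm:half} gives asymptotically the largest number of trees. We do not know whether both can be achieved together.

\begin{question}
Does \(Q_n\) have \((\frac12-o(1))n\) completely independent spanning trees of diameter \(2n+O(1)\)?
\end{question}

For general \(H\), counting edges bounds the number of trees by \((|E(H)|/|V(H)|+o(1))n\). This matches Theorem \ref{thm:half} only when \(H=K_2\).

\begin{question}
For which graphs \(H\) is this upper bound asymptotically attained?
\end{question}

\begin{thebibliography}{10}

\bibitem{araki}
T.~Araki.
\newblock Dirac's condition for completely independent spanning trees.
\newblock {\em Journal of Graph Theory}, 77(3):171--179, 2014.

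\bibitem{bmk}
R.~Barabde, S.~A. Mane, and S.~A. Kandekar.
\newblock Construction and conditions for completely independent spanning trees in hypercubes and regular bipartite graphs.
\newblock arXiv:2410.03379.

\bibitem{ckr}
L.~S. Chandran, A.~Kostochka, and J.~K. Raju.
\newblock Hadwiger number and the Cartesian product of graphs.
\newblock arXiv:math/0505455.

\bibitem{survey}
B.~Cheng, D.~Wang, and J.~Fan.
\newblock Independent spanning trees in networks: a survey.
\newblock {\em ACM Computing Surveys}, 55(14s):335:1--29, 2023.

\bibitem{griggs}
J.~R. Griggs.
\newblock Spanning trees and domination in hypercubes.
\newblock arXiv:1905.13292.

\bibitem{hasunuma}
T.~Hasunuma.
\newblock Completely independent spanning trees in the underlying graph of a line digraph.
\newblock {\em Discrete Mathematics}, 234:149--157, 2001.

\bibitem{lipeng}
Y.~Li and S.~Peng.
\newblock Dual-cubes: a new interconnection network for high-performance computer clusters.
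\newblock In {\em Proceedings of the International Computer Symposium}, 2000.

\bibitem{ostergard}
P.~R.~J. \"Osterg\aa rd.
\newblock A coloring problem in Hamming spaces.
\newblock {\em European Journal of Combinatorics}, 18:303--309, 1997.

\bibitem{paichang}
K.-J. Pai and J.-M. Chang.
\newblock Constructing two completely independent spanning trees in hypercube-variant networks.
\newblock {\em Theoretical Computer Science}, 652:28--37, 2016.

\bibitem{shaw}
B.~Randall Shaw.
\newblock Completely independent spanning trees in the hypercube.
\newblock arXiv:2412.11780, 2024.

\end{thebibliography}

\end{document}
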